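\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\tS}{\widetilde S}
\newcommand{\tA}{\widetilde A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\spin}{\mathrm{spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[$p$-rationality of spin characters]
{On $p$-rationality of spin characters:\\ a proof by counting conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, Brunat and Nath matched the spin characters of
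$p'$-degree of $\tS_n$ with those of a Sylow normalizer, respecting
association and the Galois automorphisms that fix all $p'$-roots of unity.
We give a short proof of their theorem. It counts conjugacy classes in one
permutation group and constructs no representations. The versions for
$\tA_n$ and for blocks follow as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, and denote by $G(p)$ the group of all
$\tau\in\Gal(\overline\Q/\Q)$ that fix every root of unity of order prime
to $p$. The characters of a finite group that are fixed by $G(p)$ are its
\emph{$p$-rational} characters. Navarro's refinement \cite{Nav} of the
McKay conjecture implies that a finite group and its Sylow $p$-normalizer
should have equally many $p$-rational irreducible characters of
$p'$-degree.

For the double covers of the symmetric and alternating groups, the
Alperin--McKay conjecture at odd primes was treated by Michler and Olsson
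\cite{MO}, and its Isaacs--Navarro refinement by Gramain \cite{Gra}.
Brunat and Nath proved Navarro's conjecture for the alternating groups
\cite{BN21}, studied the Galois action on spin characters \cite{BN25}, and
recently obtained the theorem below \cite[Theorem~1.1]{BN}.

Let $\pi:\tS_n\to S_n$ be either of Schur's double covers, with kernel
$\langle z\rangle$, and let $\eps$ be the sign character. A \emph{spin
character} of a subgroup containing $z$ is an irreducible character $\chi$
with $\chi(z)=-\chi(1)$, and its \emph{associate} is $\eps\chi$. Let $P$ be
a Sylow $p$-subgroup of $\tS_n$, and let $N=N_{\tS_n}(P)$.

\begin{theorem}[Brunat--Nath]\label{thm:main}
For every odd prime $p$, there is a bijection
\[
\Omega:\Irr^{\spin}_{p'}(\tS_n)\longrightarrow\Irr^{\spin}_{p'}(N)
\]
that commutes with multiplication by $\eps$ and with $G(p)$. Consequently,
$\tS_n$ and $N$ have equally many $p$-rational spin characters of
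$p'$-degree.
\end{theorem}

The proof in \cite{BN} builds the spin representations of $N/P'$,
repairing a gap in the construction of \cite{MO} along the way. It then
follows the Galois action through associators, intertwiners, Humphreys
products and induction. The purpose of this paper is to replace all of this
local analysis by two observations.

First, let $H\leq S_n$ be any subgroup containing an odd permutation. Up to
association, the spin characters of $\pi^{-1}(H)$ are counted by the
classes of those $g\in H$ whose centralizer permutes the cycles of $g$
evenly. For a suitable $H$ we have $\pi^{-1}(H)\simeq N/P'$, and these
classes are easy to list. Second, for this $H$, an automorphism in $G(p)$
acts on character values, up to an explicit sign, as conjugation by a
scalar multiplication. Comparing two bases of a space of functions then
gives the theorem. We obtain the number of local characters with each
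possible behaviour, which is all that the theorem requires. We do not
recover the explicit representations of \cite{BN}.

Besides textbook facts, the proof of Theorem~\ref{thm:main} quotes three
classical results, each stated where it is used: Schur's character values,
the description of $p'$-degrees by bar core towers, and the structure of
Sylow normalizers in $S_n$. No result of \cite{BN} or \cite{MO} on the
local characters is used. The global computation is essentially that of
\cite[\S2]{BN}, and we reprove it. The commutators in
Lemma~\ref{lem:comm} go back to Schur's determination of the split classes
\cite{Sch}, and Dijkgraaf \cite[\S3]{Dij} computes them on the same
generators as we do. Split classes of a different cover of wreath products
are found in \cite{FJW}. Our comparison of bases is a signed form of
Brauer's permutation lemma. Realizing Galois automorphisms by power maps on
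an abelian normal Sylow subgroup is also a known device; see
\cite[\S5]{MMV}.

Section~\ref{sec:global} deals with $\tS_n$. Section~\ref{sec:local} lists
the relevant classes on the local side, and Section~\ref{sec:galois}
determines the Galois action there. Theorem~\ref{thm:main} and its analogue
for $\tA_n$ are deduced in Section~\ref{sec:proof}, and the blockwise
statements of \cite{BN} in Section~\ref{sec:blocks}.

\section{Spin characters and the global Galois action}\label{sec:global}

If $n<p$, then $N=\tS_n$ and there is nothing to prove. We therefore assume
$n\geq p$, and write $n=\sum_{\beta\geq0}n_\beta p^\beta$ with
$0\leq n_\beta<p$.

For $H\leq S_n$, put $H^+=\pi^{-1}(H)$. For a permutation $g$, let
$\ell(g)$ be its number of cycles, \emph{fixed points included}, and let
$d(g)\in\Z/2$ be its parity. Thus $d(g)\equiv n-\ell(g)$ for $g\in S_n$.
All congruences are modulo $2$. Functions on $S_n$ are also viewed as
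functions on $\tS_n$, and $\tilde g$ denotes a lift of $g$. By the defining
relations of $\tS_n$, lifts of disjoint transpositions commute up to the
factor $z$. Hence
\begin{equation}\label{eq:disjoint}
\tilde g\tilde h=z^{d(g)d(h)}\,\tilde h\tilde g
\qquad\text{if $g$ and $h$ have disjoint supports.}
\end{equation}

Each $\tau\in G(p)$ raises the $p$-th roots of unity to some power
$a\in\F_p^\times$. Let $\eta(\tau)$ be the Legendre symbol
$\left(\frac ap\right)$; both signs occur. Since $\tau$ fixes $i$, the
quadratic Gauss sum gives $\tau(\sqrt p)=\eta(\tau)\sqrt p$. If $p\nmid m$,
then $\tau$ fixes $\sqrt m$, which lies in the field of $4m$-th roots of
unity. So for all integers $m\geq1$,
\begin{equation}\label{eq:gauss}
\tau(\sqrt m)=\eta(\tau)^{\nu_p(m)}\sqrt m .
\end{equation}

\subsection{Association classes and their types}\label{sub:types}

Let $G\leq\tS_n$ contain $z$ and an odd element, and put $G_0=G\cap\tA_n$.
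An \emph{association class} of $G$ is a set $X=\{\chi,\eps\chi\}$, where
$\chi$ is a spin character. Let $X_0$ be the set of irreducible
constituents of the restriction of $\chi$ to $G_0$. By Clifford theory, the
sets $X_0$ partition the spin characters of $G_0$, and one of $X$, $X_0$
has two elements while the other has one. Put $d(X)=0$ if $|X|=1$, and
$d(X)=1$ if $|X|=2$. Write the two-element set as $\{\chi^+,\chi^-\}$, and
define the \emph{difference character}
\[
\Delta_X=\chi^+-\chi^-,
\]
extended by zero to $G$ when $d(X)=0$. It is determined up to sign, and it
is supported on elements of parity $d(X)$.

We say that $X$ has \emph{type} $(d,e)\in(\Z/2)^2$ if $d(X)=d$ and
\[
\Delta_X^\tau=\eta(\tau)^e\,\Delta_X\qquad\text{for all }\tau\in G(p).
\]
By linear independence of characters, $\tau$ then fixes $\chi^+$ and
$\chi^-$ when $\eta(\tau)^e=1$, and swaps them otherwise. In both cases it
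fixes the third character, which is induced or restricted from each of
$\chi^\pm$. Therefore \emph{the type determines $X$ as a
$\langle\eps\rangle\times G(p)$-set, and $X_0$ as a $G(p)$-set}.

\subsection{Bar partitions and core towers}

A \emph{bar partition} is a partition with distinct parts. As usual,
$\ell(\lambda)$ is the number of parts of $\lambda$. Schur \cite{Sch} (see
also \cite[Chapter~8]{HH}) labelled the association classes of $\tS_n$ as
$X_\lambda$, where $\lambda$ runs over the bar partitions of $n$. He showed
that $d(X_\lambda)\equiv n-\ell(\lambda)$, and that each nonzero value of
$\Delta_{X_\lambda}$ is a power of $i$ times
$\sqrt{2^{d(X_\lambda)}\lambda_1\lambda_2\cdots\lambda_{\ell(\lambda)}}$.
By \eqref{eq:gauss},
\begin{equation}\label{eq:schur}
X_\lambda\text{ has type }
\Bigl(n-\ell(\lambda),\ \sum_k\nu_p(\lambda_k)\Bigr).
\end{equation}

To remove a \emph{$p$-bar} from a bar partition is to delete a part equal
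to $p$, or to delete two parts with sum $p$, or to replace a part $x>p$ by
$x-p$ when $x-p$ is not already a part. Doing this as long as possible
produces the \emph{$p$-bar core}. An \emph{array} will mean a family of
partitions $\mu=(\mu_\beta^{(j)})$, indexed by $\beta\geq0$ and
$0\leq j\leq(p^\beta-1)/2$, in which each $\mu_\beta^{(0)}$ is a bar
partition. The \emph{$p$-bar core tower} of $\lambda$ is an array
$(\lambda_\beta^{(j)})$ with the following properties; see
\cite[\S4 and Proposition~7.3]{Ols}.
\begin{enumerate}[(T1)]
\item Taking towers is a bijection from the bar partitions of $n$ onto the
arrays $\mu$ with $\sum_{\beta,j}p^\beta|\mu_\beta^{(j)}|=n$ in which
$\mu_\beta^{(0)}$ is a $p$-bar core and $\mu_\beta^{(j)}$ is a $p$-core for
$j>0$.
\item $\lambda_\beta^{(0)}$ is the $p$-bar core of the partition
$\lambda/p^\beta$ formed by the numbers $x/p^\beta$, where $x$ runs over
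the parts of $\lambda$ divisible by $p^\beta$.
\item The characters in $X_\lambda$ have $p'$-degree if and only if
$\sum_j|\lambda_\beta^{(j)}|=n_\beta$ for all $\beta$.
\end{enumerate}
Let $\mathfrak C(n)$ be the set of arrays with
$\sum_j|\mu_\beta^{(j)}|=n_\beta$ for all $\beta$. Define the \emph{type}
of $\mu\in\mathfrak C(n)$ to be
\begin{equation}\label{eq:arraytype}
\Bigl(n-\sum_\beta\ell(\mu_\beta^{(0)}),\
\sum_\beta\beta\,\ell(\mu_\beta^{(0)})\Bigr)\in(\Z/2)^2 .
\end{equation}

\begin{proposition}\label{prop:global}
For every bar partition $\lambda$ of $n$, the type of $X_\lambda$ is given
by \eqref{eq:arraytype}, with $\mu$ the tower of $\lambda$. The association
classes of $p'$-degree of $\tS_n$ are in type-preserving bijection with
$\mathfrak C(n)$.
\end{proposition}

\begin{proof}
Removing a $p$-bar preserves the parity of the number of parts prime to
$p$, and a $p$-bar core has no part divisible by $p$. Apply this to
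$\lambda/p^\beta$. By (T2), the number of parts of $\lambda$ of valuation
exactly $\beta$ is congruent to $\ell(\lambda_\beta^{(0)})$. Now
\eqref{eq:schur} gives the first assertion. The second follows from (T1)
and (T3), because the core conditions are automatic for partitions of size
less than $p$.
\end{proof}

\section{Local spin $p'$-characters}\label{sec:local}

\subsection{Strict classes of a permutation group}

Let $g,h\in S_n$ commute. Put $\langle g,h\rangle=1$ if their lifts
commute, and $\langle g,h\rangle=-1$ otherwise. Let $\sigma(g,h)$ be the
sign of the permutation that $h$ induces on the set of cycles of $g$.

\begin{lemma}\label{lem:comm}
We have $\langle g,h\rangle=\eps(h)^{d(g)+1}\sigma(g,h)$.
\end{lemma}

\begin{proof}
Both sides are multiplicative in $h\in C_{S_n}(g)$. This group is generated
by the cycles of $g$ and by involutions that exchange two cycles of equal
length and fix all other points.

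If $h$ is a cycle of $g$, write $g=hg'$. Then $\sigma(g,h)=1$, and
\eqref{eq:disjoint} gives
$\langle g,h\rangle=\eps(h)^{d(g')}=\eps(h)^{d(g)+1}$.

If $h$ exchanges the $k$-cycles $x$ and $y$, write $g=xyg'$. Then
$\sigma(g,h)=-1$, $\eps(h)=(-1)^k$ and $d(g')=d(g)$. Choose
$\tilde y=\tilde h\tilde x\tilde h^{-1}$. As $\tilde h^2$ is central,
$\tilde h\tilde y\tilde h^{-1}=\tilde x$. By \eqref{eq:disjoint},
\[
\tilde h\,(\tilde x\tilde y\tilde g')\,\tilde h^{-1}
=z^{kd(g)}\,\tilde y\tilde x\tilde g'
=z^{kd(g)+k-1}\,\tilde x\tilde y\tilde g' .
\]
Hence $\langle g,h\rangle=-\eps(h)^{d(g)+1}$.
\end{proof}

Call an element $g$ of a permutation group $H$, and its conjugacy class,
\emph{strict} if $\sigma(g,h)=1$ for all $h\in C_H(g)$. In $S_n$, the
strict elements are those whose cycle type is a bar partition.

\begin{proposition}\label{prop:bases}
Let $H\leq S_n$ contain an odd permutation, and let $d\in\Z/2$. Let
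$\mathcal F^d$ be the space of functions $f:H^+\to\C$ that are supported on
elements of parity $d$ and satisfy
\begin{equation}\label{eq:F}
f(zx)=-f(x),\qquad f(yxy^{-1})=\eps(y)^{d+1}f(x)\qquad(x,y\in H^+).
\end{equation}
\begin{enumerate}[\rm(a)]
\item The $\Delta_X$ with $d(X)=d$ form a basis of $\mathcal F^d$.
\item $\mathcal F^d$ also has a basis $(f_C)$, indexed by the strict
classes $C$ of $H$ of parity $d$, in which $f_C$ has support $\pi^{-1}(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The space $\mathcal F^1$ is the $(-1)$-eigenspace of multiplication by
$\eps$ on the span of the spin characters of $H^+$. The space
$\mathcal F^0$ is the $(-1)$-eigenspace of conjugation by an odd element on
the span of the spin characters of $H^+\cap\tA_n$. In each case we have an
involution permuting a basis, and its orbits of size two are the pairs
$\{\chi^+,\chi^-\}$.

(b) Let $C$ be the class of an element $g$ of parity $d$. By \eqref{eq:F},
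the value $f(\tilde g)$ determines $f$ on $\pi^{-1}(C)$. A nonzero value is
consistent with \eqref{eq:F} exactly when
$\langle g,h\rangle=\eps(h)^{d+1}$ for all $h\in C_H(g)$. By
Lemma~\ref{lem:comm}, this says that $g$ is strict.
\end{proof}

\subsection{A permutation model of the reduced normalizer}

Let $\Gamma_\beta=\AGL_1(p)^\beta$ act coordinatewise on $\F_p^\beta$. Thus
$\Gamma_\beta=V_\beta\rtimes T_\beta$, where $V_\beta$ is the group of
translations and $T_\beta=(\F_p^\times)^\beta$. Divide $\{1,\dots,n\}$ into
\emph{cells}, with $n_\beta$ cells of size $p^\beta$ for each $\beta$, and
identify each of these with $\F_p^\beta$. From now on,
\[
H=\prod_{\beta\geq0}\Gamma_\beta\wr S_{n_\beta}=V\rtimes E\leq S_n,
\qquad
V=\prod_\beta V_\beta^{\,n_\beta},\qquad
E=\prod_\beta T_\beta\wr S_{n_\beta}.
\]
The group $V$ is elementary abelian, $p\nmid|E|$, and $E$ contains odd
permutations. Since $p$ is odd, each $p$-subgroup of $S_n$ is the image of
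a unique $p$-subgroup of $\tS_n$, and we identify the two. In particular
$H^+=V\rtimes E^+$.

\begin{lemma}\label{lem:model}
We have $\Irr_{p'}(N)=\Irr(N/P')$, and there is an isomorphism
$N/P'\simeq H^+$ that preserves $z$ and $\eps$.
\end{lemma}

\begin{proof}
If $\chi\in\Irr(N)$ lies over $\theta\in\Irr(P)$, then $\chi(1)/\theta(1)$
divides $|N:P|$ by \cite[Corollary~11.29]{Isa}. So $p\nmid\chi(1)$ exactly
when $\theta$ is linear, that is, when $P'\leq\ker\chi$.

We recall the classical description of Sylow normalizers in $S_n$ (see
\cite{Ols76} and \cite[\S2]{Fon}). The permutations
\[
(x_1,\dots,x_\beta)\longmapsto
\bigl(x_1+f_1,\ x_2+f_2(x_1),\ \dots,\
x_\beta+f_\beta(x_1,\dots,x_{\beta-1})\bigr)
\]
of $\F_p^\beta$, with arbitrary functions $f_i$, form the iterated wreath
product $P_\beta=C_p\wr\cdots\wr C_p$. We may take
$P=\prod_\beta P_\beta^{\,n_\beta}$, and then
\[
N_{S_n}(P)=\prod_\beta(P_\beta\rtimes T_\beta)\wr S_{n_\beta}=P\rtimes E.
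\]
The abelianization $P_\beta\to\F_p^\beta=V_\beta$ sends the displayed
permutation to $\bigl(\sum_xf_i(x)\bigr)_i$. Conjugation by $t\in T_\beta$
replaces $f_i(x)$ by $t_if_i(t^{-1}x)$, so this map is
$T_\beta$-equivariant. Hence $P/P'\simeq V$ as $E$-modules. Therefore
$N/P'=(P/P')\rtimes E^+\simeq V\rtimes E^+$, by an isomorphism that is the
identity on $E^+$.
\end{proof}

\subsection{The strict classes of the model}

\begin{lemma}\label{lem:affine}
Regard $\Gamma_\beta$ as a permutation group on $\F_p^\beta$.
\begin{enumerate}[\rm(a)]
\item The sign of $t\in T_\beta$ is $\prod_i\left(\frac{t_i}p\right)$.
\item If $\gamma,h\in\Gamma_\beta$ commute, then
$\sigma(\gamma,h)=\eps(h)^{\ell(\gamma)}$.
\item $\Gamma_\beta$ has one strict class with an odd number of cycles, and
$(p^\beta-1)/2$ strict classes with an even number of cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\beta=0$ is trivial, so let $\beta\geq1$. Let $s_i\in T_\beta$
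multiply the $i$-th coordinate by a generator of $\F_p^\times$. Its
nontrivial cycles are $p^{\beta-1}$ cycles of length $p-1$, so it is odd.
This gives (a).

The cycles of $s_i$ form two families, according as the $i$-th coordinate
is zero or not, and each family is indexed by the other coordinates. For
$j\neq i$, the element $s_j$ permutes both families in the same way. So
$\sigma(s_i,s_j)=1$, and $\langle s_i,s_j\rangle=1$ by
Lemma~\ref{lem:comm}. Thus $T_\beta^+$ is abelian. The derived subgroup of
$\Gamma_\beta^+=V_\beta\rtimes T_\beta^+$ then lies in $V_\beta$ and does
not contain $z$, so $\langle\gamma,h\rangle=1$ for all commuting
$\gamma,h\in\Gamma_\beta$. As $p^\beta$ is odd, we have
$\ell(\gamma)\equiv d(\gamma)+1$, and Lemma~\ref{lem:comm} gives (b).

The $p$ classes of $\AGL_1(p)$ are represented by $x\mapsto x+1$ and the
maps $x\mapsto ax$, and their signs add up to $1$. So the signs of the
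$p^\beta$ classes of $\Gamma_\beta$ also add up to $1$, and exactly
$(p^\beta-1)/2$ of these classes are odd. They are the classes with
$\ell(\gamma)$ even, and by (b) all of them are strict. If $\ell(\gamma)$
is odd, then by (b) $\gamma$ is strict exactly when its centralizer
contains no odd element. A representative whose $i$-th coordinate is
$x\mapsto ax$ commutes with $s_i$. This leaves only the translation by
$(1,\dots,1)$, which is strict because its centralizer is $V_\beta$.
\end{proof}

Let $g\in H$. A \emph{component} of $g$ is its restriction to the union of
a $\langle g\rangle$-orbit of cells. Suppose that the orbit consists of $k$
cells of size $p^\beta$, and choose one of them. Then $g^k$ induces on this
cell an element $\gamma\in\Gamma_\beta$, well defined up to conjugacy. We
call $(\beta,k,\gamma)$ the \emph{shape} of the component. Intersecting
with the chosen cell identifies the cycles of the component with the cycles
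of $\gamma$.

Let $\ell_\beta(g)$ be the number of cycles of $g$ on the union of the
cells of size $p^\beta$, and put
\[
\kappa(g)=\sum_\beta\beta\,\ell_\beta(g)\in\Z/2 .
\]

\begin{proposition}\label{prop:classes}
There is a bijection from the strict classes of $H$ onto $\mathfrak C(n)$
that sends the class of $g$ to an array of type $(d(g),\kappa(g))$.
\end{proposition}

\begin{proof}
We use the standard description of classes and centralizers in wreath
products \cite[\S4.2]{JK}. The classes of $H$ correspond to the multisets
of shapes in which, for each $\beta$, the numbers $k$ add up to $n_\beta$.
The group $C_H(g)$ is generated by:
\begin{enumerate}[(i)]
\item the components of $g$;
\item for each component of shape $(\beta,k,\gamma)$ and each
$h\in C_{\Gamma_\beta}(\gamma)$, the element that acts as $h$ on the chosen
cell, commutes with $g$, and is trivial outside the component;
\item involutions exchanging two components of the same shape
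$(\beta,k,\gamma)$.
\end{enumerate}
On these generators, $\sigma(g,\cdot)$ takes the values $1$,
$\sigma(\gamma,h)$ and $(-1)^{\ell(\gamma)}$ respectively. So $g$ is strict
if and only if every $\gamma$ that occurs is strict in $\Gamma_\beta$ and
no shape with $\ell(\gamma)$ odd is repeated.

By Lemma~\ref{lem:affine}(c), we can list the strict classes of
$\Gamma_\beta$ as $\gamma_\beta^{(j)}$, for $0\leq j\leq(p^\beta-1)/2$,
with an odd number of cycles exactly when $j=0$. Let $\mu_\beta^{(j)}$ have
one part $k$ for each component of shape $(\beta,k,\gamma_\beta^{(j)})$.
This is a bijection from the strict classes onto $\mathfrak C(n)$. Moreover
$\ell_\beta(g)\equiv\ell(\mu_\beta^{(0)})$, so \eqref{eq:arraytype} equals
$(d(g),\kappa(g))$.
\end{proof}

\section{The local Galois action}\label{sec:galois}

Let $\tau\in G(p)$ raise the $p$-th roots of unity to the power $a$, and
let $c\in E$ be multiplication by the scalar $a$ on every cell. Then $c$ is
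central in $E$, and $cvc^{-1}=v^a$ for $v\in V$. By
Lemma~\ref{lem:affine}(a), $c$ has sign $\eta(\tau)^\beta$ on a cell of
size $p^\beta$. Hence
\begin{equation}\label{eq:signc}
\eps(c)=\eta(\tau)^{\sum_\beta\beta n_\beta}.
\end{equation}
For $g\in H$, let $g_\beta\in H$ be the projection of $g$ to
$\Gamma_\beta\wr S_{n_\beta}$. Then
\begin{equation}\label{eq:level}
\ell_\beta(g)\equiv n_\beta-d(g_\beta).
\end{equation}
In particular, $\kappa$ is constant on the cosets of $V$.

\begin{lemma}\label{lem:galois}
If $\chi$ is a spin character of $H^+$ or of $H^+\cap\tA_n$, then for all
$x$ in its domain,
\[
\chi^\tau(x)=\eps(c)^{d(x)+1}\,\eta(\tau)^{\kappa(x)}\,
\chi(\tilde cx\tilde c^{-1}).
\]
\end{lemma}

\begin{proof}
Both sides are unchanged when $x$ is conjugated by an element of $V$. The
$p$-part of $x$ lies in $V$, and by the Schur--Zassenhaus theorem its
$p'$-part is $V$-conjugate to an element of $E^+$. So we may assume that
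$x=vy=yv$ with $v\in V$ and $y\in E^+$. Put $u=\pi(y)$. Diagonalize $v$ and
$y$ simultaneously in a representation affording $\chi$. Since $\tau$
raises the eigenvalues of $v$ to the power $a$ and fixes those of $y$,
\[
\chi^\tau(x)=\chi(v^ay)=\langle u,c\rangle\,\chi(\tilde cx\tilde c^{-1}).
\]
The element $c$ preserves each cell. It therefore permutes the cycles of a
component of $u$ of shape $(\beta,k,\gamma)$ as it permutes the cycles of
$\gamma$. By Lemma~\ref{lem:affine}(b), it does so with sign
$\eta(\tau)^{\beta\ell(\gamma)}$. Multiplying over all components gives
$\sigma(u,c)=\eta(\tau)^{\kappa(u)}$. As $\kappa(u)=\kappa(x)$ and
$d(u)=d(x)$, Lemma~\ref{lem:comm} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:local}
Every association class of $H^+$ has a type, and these classes are in
type-preserving bijection with $\mathfrak C(n)$.
\end{theorem}

\begin{proof}
Let $X$ be an association class. Apply Lemma~\ref{lem:galois} to $\chi^+$
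and $\chi^-$, and use \eqref{eq:F}. The powers of $\eps(c)$ cancel, and we
get
\begin{equation}\label{eq:key}
\Delta_X^\tau(x)=\eta(\tau)^{\kappa(x)}\Delta_X(x)
\qquad(x\in H^+,\ \tau\in G(p)).
\end{equation}

We claim that each $\tau\in G(p)$ stabilizes $X$. Let $\chi\in X$. An
association class is determined by its restriction to the even elements, so
it suffices to show that $\chi^\tau(x)=\chi(x)$ for even $x$. We may assume
$\chi(x)\neq0$, so that $x$ is not conjugate to $zx$. Put $g=\pi(x)$. Each
$g_\beta$ centralizes $g$ and fixes all its cycles, so
Lemma~\ref{lem:comm} gives $\eps(g_\beta)=\langle g,g_\beta\rangle=1$. By
\eqref{eq:signc} and \eqref{eq:level}, we have
$\eta(\tau)^{\kappa(x)}=\eps(c)$. Lemma~\ref{lem:galois} now gives
$\chi^\tau(x)=\chi(x)$, proving the claim.

Choose $\tau$ with $\eta(\tau)=-1$. By the claim,
$\Delta_X^\tau=(-1)^e\Delta_X$ for some $e\in\Z/2$. By \eqref{eq:key}, the
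function $\kappa$ equals $e$ on the support of $\Delta_X$. Applying
\eqref{eq:key} to an arbitrary element of $G(p)$, we see that $X$ has type
$(d(X),e)$.

Thus both bases of $\mathcal F^d$ in Proposition~\ref{prop:bases} consist
of eigenvectors for multiplication by the function $(-1)^\kappa$. Compute
the dimension of the $(-1)^e$-eigenspace in each basis. The number of
association classes of type $(d,e)$ equals the number of strict classes on
which the parity is $d$ and $\kappa$ is $e$. By
Proposition~\ref{prop:classes}, this is the number of arrays of type
$(d,e)$ in $\mathfrak C(n)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:global}, Lemma~\ref{lem:model} and
Theorem~\ref{thm:local}, there is a type-preserving bijection $X\mapsto Y$
from the association classes of $p'$-degree of $\tS_n$ onto those of $N$.
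By \S\ref{sub:types}, $X$ and $Y$ are isomorphic as
$\langle\eps\rangle\times G(p)$-sets. Choose an isomorphism $X\to Y$ for
each $X$, and let $\Omega$ be their union.
\end{proof}

\begin{corollary}
There is a $G(p)$-equivariant bijection
$\Irr^{\spin}_{p'}(\tA_n)\to\Irr^{\spin}_{p'}(N_{\tA_n}(P))$.
\end{corollary}

\begin{proof}
We have $N_{\tA_n}(P)=N\cap\tA_n$. Since $p$ is odd, the two sets are the
disjoint unions of the $X_0$ and of the $Y_0$, with $X$ and $Y$ as above.
By \S\ref{sub:types}, $X_0$ and $Y_0$ are isomorphic $G(p)$-sets.
\end{proof}

\begin{remark}
For $p=3$ and $n=6$ we have $H=S_3\wr S_2$ and $\kappa(g)\equiv\ell(g)$.
The strict classes of $H$ have cycle types $(6)$, $(3,2,1)$, $(4,2)$ and
$(2,2,1,1)$. So $N/P'$ has two association classes of type $(1,1)$ and two
of type $(0,0)$. These match $X_{(6)},X_{(3,2,1)}$ and
$X_{(5,1)},X_{(4,2)}$, whose characters have degrees $4,4$ and $16,20$.
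\end{remark}

\section{A blockwise version}\label{sec:blocks}

We write $\Irr_0(B)$ for the set of height-zero characters of a $p$-block
$B$. The following result is also due to Brunat and Nath \cite[\S6]{BN}.

\begin{theorem}
Let $G$ be $\tS_n$ or $\tA_n$. Let $B$ be a spin $p$-block of $G$ with
defect group $D$, and let $b$ be its Brauer correspondent in $N_G(D)$.
There is a $G(p)$-equivariant bijection $\Irr_0(B)\to\Irr_0(b)$, which is
compatible with association when $G=\tS_n$.
\end{theorem}

If $D=1$, then $b=B$, so assume $D\neq1$. For $G=\tS_n$ we need three more
classical facts.
\begin{enumerate}[(B1)]
\item There is a $p$-bar core $\rho$, of size $r$ say, such that $\Irr(B)$
is the union of the $X_\lambda$ for which $\lambda$ has $p$-bar core
$\rho$. With $m=n-r$, we may take for $D$ a Sylow $p$-subgroup of $\tS_m$.
The class $X_\lambda$ has height zero if and only if its tower, with the
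row $\beta=0$ emptied, lies in $\mathfrak C(m)$. See \cite{Cab,Hum} and
\cite[\S13]{Ols}.
\item We have $N_G(D)=(S_r\times N_{S_m}(D))^+$, and $\Irr(b)$ consists of
the characters lying over a spin character of $\tS_r$ labelled by $\rho$.
These spin characters of $\tS_r$ have defect zero. See \cite{Cab} and
\cite[\S2]{MO}.
\item Let $K\leq S_r$ and $L\leq S_m$ contain odd permutations. The
Humphreys product is a bijection $(X,Y)\mapsto X\hat\otimes Y$ from the
pairs of association classes of $K^+$ and $L^+$ onto the association
classes of $(K\times L)^+$. The class $X\hat\otimes Y$ lies over $X$ and
$Y$, and $d(X\hat\otimes Y)=d(X)+d(Y)$. For some constant
$\alpha\in\Q(i)^\times$ we have
$\Delta_{X\hat\otimes Y}(xy)=\alpha\,\Delta_X(x)\Delta_Y(y)$ for all
$x\in K^+$ and $y\in L^+$. See \cite[Chapter~5]{HH} or \cite[\S4]{Ste}.
\end{enumerate}
In particular, types add under the Humphreys product.

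\begin{proof}
Let $G=\tS_n$. By (B1) and Proposition~\ref{prop:global}, the height-zero
association classes of $B$ are indexed by the $\mu\in\mathfrak C(m)$, and
the class indexed by $\mu$ has type
\begin{equation}\label{eq:blocktype}
(r-\ell(\rho),\,0)+\operatorname{type}(\mu).
\end{equation}

The subgroup $\tS_r\times D$ is normal in $N_G(D)$, of index prime to $p$.
So by (B2), a character of $b$ has height zero exactly when it lies over a
linear character of $D$, that is, when its kernel contains $D'$. Let $H$
now be the model of Section~\ref{sec:local} for $m$. The proof of
Lemma~\ref{lem:model} gives $N_G(D)/D'\simeq(S_r\times H)^+$. If $r\geq2$,
the height-zero classes of $b$ are therefore the $X_\rho\hat\otimes Y$,
where $Y$ runs over the association classes of $H^+$. Here $X_\rho$ has
type $(r-\ell(\rho),0)$ by \eqref{eq:schur}, as no part of $\rho$ is
divisible by $p$. If $r\leq1$, they are the classes $Y$ themselves, and
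$r=\ell(\rho)$. In both cases, Theorem~\ref{thm:local} shows that their
types are given by \eqref{eq:blocktype}. We conclude as in
Section~\ref{sec:proof}.

Now let $G=\tA_n$, and let $\hat B$ be a block of $\tS_n$ covering $B$. It
has defect group $D$, and its Brauer correspondent $\hat b$ covers $b$ by
the Harris--Kn\"orr theorem \cite{HK}. The first coordinate of
\eqref{eq:blocktype} takes both values, since for some $\beta\geq1$ the
partition $\mu_\beta^{(0)}$ can be chosen with no part or with one part. So
each of $\hat B$ and $\hat b$ contains a character that restricts
irreducibly to the even subgroup, and hence covers only one block. As $p$
is odd, $\Irr_0(B)$ and $\Irr_0(b)$ are the unions of the sets $X_0$, where
$X$ runs over the height-zero association classes of $\hat B$ and of
$\hat b$ respectively. We have just matched these classes by type, so
\S\ref{sub:types} gives the required bijection.
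\end{proof}

\end{document}
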